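\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{construction}[thm]{Construction}
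\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\title{The $\bA^1$-$h$-cobordism classification of projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two $\bP^1$-bundles over $\bP^2$, over any algebraically closed
field, are $\bA^1$-$h$-cobordant if and only if they are $\bA^1$-weakly
equivalent. This answers a question of Asok, Kebekus and Wendt. We also
classify the projectivizations of bundles of rank $r>n$ on $\bP^n$ under both
relations, over any infinite field. The two classifications differ for every
$r\geq 3$.

These results follow from a classification of vector bundles up to
$\bA^1$-concordance. It covers all ranks on smooth projective surfaces, and all
ranks greater than the dimension on smooth projective varieties.

Finally, we show that the first statement needs a hypothesis on the field. Over
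$\bC((a))((b))((c))$ there are $\bP^1$-bundles over $\bP^2$ that are
$\bA^1$-weakly equivalent and not $\bA^1$-$h$-cobordant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Asok and Morel introduced $\bA^1$-$h$-cobordisms as a geometric source of
$\bA^1$-weak equivalences between smooth proper varieties, \cite{AM}. One would
like to know when weakly equivalent varieties can be joined by such cobordisms.
Asok, Kebekus and Wendt took up this problem for the projectivizations of
rank-two bundles on $\bP^2$, over an algebraically closed field of
characteristic different from two. They showed that the $\bA^1$-homotopy types
correspond to the Chern classes $(c_1,c_2)$ up to twist. They also showed that a
homotopy type contains only one cobordism class of such varieties, provided that
$d^2-dc_1+c_2$ has an integer root, \cite[Thms.~1.1 and 1.2]{AKW}. They left
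open what happens for all other Chern classes.

To our knowledge, the classification results obtained since then concern
bundles over curves. Hogadi and Yadav classified vector bundles on a curve up to
$\bA^1$-concordance, \cite{HY}; see \cite{CCP} for stacky curves and \cite{DP}
for symplectic bundles. This paper settles the question of \cite{AKW}, and
studies how the answer depends on the rank, the base variety and the field.

\subsection{Classification up to cobordism and weak equivalence}

Let $k$ be an infinite field, of any characteristic. Write $c(E)$ for the total
Chern class of a bundle $E$.

\begin{thm}[see Section~\ref{sec:proj}]\label{thm:A}
Let $E$ and $F$ be vector bundles of rank $r\geq2$ on $\bP^n$. Assume either
that $r=n=2$ and $k$ is algebraically closed, or that $r>n$.
\begin{enumerate}
\item The varieties $\bP(E)$ and $\bP(F)$ are $\bA^1$-$h$-cobordant if and only
if $c(F)=c(E(d))$ for some $d\in\bZ$.
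\item They are $\bA^1$-weakly equivalent if and only if $c(F)=c(E(d))$ or
$c(F)=c(E^\vee(d))$ for some $d\in\bZ$.
\end{enumerate}
In particular, over an algebraically closed field, any two $\bA^1$-weakly
equivalent $\bP^1$-bundles over $\bP^2$ are $\bA^1$-$h$-cobordant.
\end{thm}

The last assertion holds because the dual of a rank-two bundle is one of its
twists. For $r\geq3$ the two relations differ, as the bundles
$\sO^{r-1}\oplus\sO(\pm1)$ show. Over suitable fields they differ in rank two as
well.

\begin{thm}[see Section~\ref{sec:ex}]\label{thm:C}
Over $k=\bC((a))((b))((c))$ there are two rank-two bundles on $\bP^2$, both with
$c_1=1$ and $c_2=6$, whose projectivizations are $\bA^1$-weakly equivalent but
not $\bA^1$-$h$-cobordant.
\end{thm}

\subsection{Classification up to concordance}

As in \cite{AKW}, the cobordisms come from $\bA^1$-concordances of vector
bundles. We construct these on arbitrary base varieties. Call two bundles of
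rank $r$ on $X$ \emph{homotopic} if they have the same class in
$[X,BGL_r]_{\bA^1}$.

\begin{thm}[see Corollary~\ref{cor:stable} and Theorem~\ref{thm:rank2}]\label{thm:B}
Let $X$ be a smooth projective variety of dimension $n$, and let $E$ and $F$ be
vector bundles of rank $r$ on $X$.
\begin{enumerate}
\item Assume $r>n$. Then $E$ and $F$ are $\bA^1$-concordant if and only if they
are homotopic, if and only if $[E]=[F]$ in $K_0(X)$.
\item Assume that $n=2$ and that $k$ is algebraically closed. Then $E$ and $F$
are $\bA^1$-concordant if and only if they are homotopic, if and only if they
have the same Chern classes in $\Pic(X)$ and $CH^2(X)$.
\item Assume that $n=2$ and that the characteristic of $k$ is not two. Then $E$
and $F$ are $\bA^1$-concordant if and only if they are homotopic.
\end{enumerate}
\end{thm}

For curves, this is \cite[Thm.~2.5]{HY}. For rank-two bundles on $\bP^2$ with
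$c_2=0$, in characteristic different from two, Part~(2) is
\cite[Thm.~5.4]{AKW}. Theorem~\ref{thm:C} shows that the bound $r>n$ in Part~(1)
cannot be lowered over general fields.

The difficulty met in \cite[Sect.~5.3]{AKW} is that the extension class in the
Hartshorne--Serre construction varies in a torus, which contains no affine
lines. We allow the extension class to vanish to second order at finitely many
points of $X\times\bA^1$. The resulting sheaf is not locally free, but two
elementary modifications along each bad fiber turn it into a vector bundle.
Modifications along a special fiber go back to Langton, \cite{Langton}. We also
use a degeneration of Str{\o}mme, \cite{Stromme}, which already plays a central
role in \cite{AKW}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects definitions and a Bertini-type lemma.
Section~\ref{sec:stable} proves a cancellation theorem in rank greater than the
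dimension, and Section~\ref{sec:rank2} treats rank two on surfaces. Together
they prove Theorem~\ref{thm:B}, the case of line bundles being clear.
Theorem~\ref{thm:A} is deduced in Section~\ref{sec:proj}. Section~\ref{sec:ex}
contains the proof of Theorem~\ref{thm:C} and lists cases that remain open.

\subsection{Notation and global conventions}

The field $k$ is always infinite. The letter $X$ denotes a smooth, projective,
geometrically connected variety of dimension $n\geq1$ with a very ample line
bundle $\sO(1)$. Pull-backs of line bundles keep their names. We set
$\bP(E)=\Proj\Sym E$, and write $Z(s)$ for the zero scheme of a section $s$. A
\emph{general} section is a $k$-point of a suitable dense open set in a
sufficiently large finite-dimensional space of sections.

\section{Concordances and general sections}\label{sec:prelim}

This section fixes terminology and records the standard tools used later.

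\begin{defn}[\protect{\cite[Def.~5.1]{AKW}, \cite[Def.~3.1.1]{AM}}]
\emph{$\bA^1$-concordance}, written $E\sim F$, is the equivalence relation on
vector bundles on $X$ generated by $W|_{X\times\{0\}}\sim W|_{X\times\{1\}}$,
for vector bundles $W$ on $X\times\bA^1$.

An \emph{$\bA^1$-$h$-cobordism} is a proper surjective morphism $\sX\to\bA^1$
from a smooth variety, whose scheme-theoretic fibers $X_0$, $X_1$ are smooth and
for which the inclusions $X_i\to\sX$ are $\bA^1$-weak equivalences. Being
\emph{$\bA^1$-$h$-cobordant} is the equivalence relation generated by such pairs
$(X_0,X_1)$.
\end{defn}

We often drop the prefix $\bA^1$. A \emph{chain} is an affine curve $T$ made of
finitely many affine lines, by gluing the point $1$ of each line to the point
$0$ of the next. The glued points are its \emph{nodes}, and the two remaining
marked points are its \emph{ends}. By patching, $E\sim F$ if and only if $E$ and
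$F$ are the restrictions to the ends of a vector bundle on $X\times T$, for some
chain $T$.

\begin{fact}[\protect{\cite[Prop.~2.4]{HY}, \cite[Lem.~6.4]{AKW}}]\label{fact:conc}
An extension of vector bundles is concordant to the split extension. Concordant
bundles have $h$-cobordant projectivizations. \qed
\end{fact}

\begin{fact}[\protect{Affine representability, \cite{Morel}, \cite[Thm.~1]{AHW}}]\label{fact:J}
Let $p:J\to X$ be a Jouanolou device, that is, a torsor under a vector bundle
whose total space is affine. Then $[X,BGL_r]_{\bA^1}$ is the set of isomorphism
classes of rank-$r$ bundles on $J$. In particular, $E$ and $F$ are homotopic if
and only if $p^*E\cong p^*F$. \qed
\end{fact}

Concordant bundles are homotopic, and homotopic bundles have the same class in
$K_0(X)=K_0(J)$. To prove Theorem~\ref{thm:B}, we therefore only have to
construct concordances.

\begin{lem}[Bertini-type lemma]\label{lem:bertini}
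Let $S$ be projective over an affine $k$-scheme of finite type, with $\sO(1)$
relatively very ample. Let $\sS$ be a coherent sheaf on $S$ and let $m\gg0$,
depending only on $\sS$. Let $\Sigma\subseteq S$ be locally closed, and let
$\sS(m)|_\Sigma\to V$ be a map to a vector bundle. Let $v$ be the sum of a fixed
section of $V$ and the image of a general section of $\sS(m)$.
\begin{enumerate}
\item If the map has rank at least $e$ at every point, then
$\dim Z(v)\leq\dim\Sigma-e$.
\item If the map is surjective and $\Sigma$ is smooth, then $Z(v)$ is empty or
smooth of codimension $\rank V$.
\item If, in addition, $\Sigma$ is smooth of relative dimension $\rank V$ over
$\bA^1$, then $Z(v)\to\bA^1$ is \'etale outside a finite subset of $Z(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiply finitely many generating sections of $\sS(m-1)$ by sections of $\sO(1)$
that embed $S$ in a projective space over $k$. The products span
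$\sS(m)\otimes\sO/\fm_x^2$ at every geometric point $x$. Vanishing at a given
point of $\Sigma$ is thus a condition of codimension at least $e$ in (1). In
(2), vanishing with non-surjective differential has codimension greater than
$\dim\Sigma$. In (3), vanishing together with the relative Jacobian determinant
has codimension $\dim\Sigma$. Now count dimensions in the incidence varieties.
\end{proof}

Negative dimension means that a set is empty. We often prescribe the restriction
of a section of $V(m)$ to a closed subscheme with ideal $\sI$. For $m\gg0$ every
such restriction extends, by Serre vanishing, and the lemma applies to the
general extension with $\sS=\sI\cdot V$.

\section{Concordance classification in rank greater than the dimension}
\label{sec:stable}

We show that the cancellation theorem for projective modules has a counterpart
on projective varieties, with concordance in place of isomorphism.

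\begin{thm}[Cancellation up to concordance]\label{thm:cancel}
Let $E$, $F$ and $G$ be vector bundles on $X$ with $\rank E>n$. If
$E\oplus G\sim F\oplus G$, then $E\sim F$.
\end{thm}

\begin{cor}\label{cor:stable}
Vector bundles of rank greater than $n$ with the same class in $K_0(X)$ are
concordant.
\end{cor}

\begin{proof}
By Fact~\ref{fact:conc}, the group $K_0(X)$ maps to the group completion of the
monoid of concordance classes. So $[E]=[F]$ implies $E\oplus G\sim F\oplus G$
for some $G$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:cancel}}

We change a given concordance until it has a nowhere vanishing section. The
dimension count is in the spirit of the theory of basic elements, \cite{EE}.

\subsubsection*{Step 1: Setup}

A surjection $\sO(-m)^N\to G$ with kernel $G'$ gives $G\oplus G'\sim\sO(-m)^N$.
It is therefore enough to cancel a line bundle, and after twisting we may assume
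$G=\sO$. Set $r=\rank E+1\geq n+2$.

Let $T$ be a chain, $W$ a bundle of rank $r$ on $X\times T$, and $s$ a section
of $W$. Let $\sI_s$ be the ideal of $Z(s)$, and consider the closed sets
\[
Z_j(s)=\bigl\{x\in Z(s) \bigm| \dim_{k(x)}\sI_s\otimes k(x)\geq j\bigr\}.
\]
Call $(W,s)$ \emph{admissible} if $s$ has no zeros over the ends, the
restrictions of $W/s$ to the ends are concordant to $E$ and $F$ respectively,
and
\begin{equation}\label{eq:adm}
\dim Z_j(s)\leq n+1-j\qquad\text{for all }j\geq0.
\end{equation}

Admissible pairs exist. Take a chain of concordances from $E\oplus\sO$ to
$F\oplus\sO$, and prolong it by a constant concordance on each side. Let $s$ be
$(0,1-t)$ on the first line, $(0,t)$ on the last line, and zero in between. Then
$Z_1(s)$ consists of two fibers and $Z_2(s)$ is empty.

If $(W,s)$ is admissible and $Z(s)$ is empty, the bundle $W/s$ shows that
$E\sim F$. So suppose that $Z(s)$ is not empty. We will construct an admissible
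pair $(W',s')$ with $\dim Z(s')<\dim Z(s)$.

\subsubsection*{Step 2: A linear form that kills the section}

Let $\sS$ be the kernel of $s:W^\vee\to\sI_s$, and let $\sigma:W\to\sO(m)$ be a
general section of $\sS(m)$, with $m\gg0$. At a point of
$Z_j(s)\setminus Z_{j+1}(s)$, the map $\sS\to W^\vee$ has rank $r-j>n+1-j$. By
Lemma~\ref{lem:bertini}, the form $\sigma$ has no zeros on $Z(s)$.

Away from $Z(s)$, the sheaf $\sS$ is a subbundle of rank $r-1\geq n+1$. Hence
$N=Z(\sigma)$ is empty if $r>n+2$. If $r=n+2$, then $N$ is finite and \'etale
over $k$, and misses any finite set of fibers of $X\times T\to T$ chosen in
advance. We arrange that it misses the fibers over ends and nodes, and every
fiber that contains an irreducible component of some $Z_j(s)$.

\subsubsection*{Step 3: Removing the zeros of the linear form}

Assume that $N$ is not empty, so that $r=n+2$. Let $X_c$ be a fiber that meets
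$N$, and let $t$ be a uniformizer of $T$ at the closed point $c$. Set
$\sK=\ker(\sigma|_{X_c})\subset W|_{X_c}$, and choose a general section $a$ of
$\sK(m')$, with $m'\gg0$. In local computations we trivialize $\sO(1)$ and write
$\tilde a$ for a lift of $a$ to $W$. We claim the following.
\begin{enumerate}
\item[(a)] The function $\sigma(\tilde a)/t$ is a unit at each point of
$N\cap X_c$.
\item[(b)] As a section of $W(m')|_{X_c}$, the section $a$ has no zeros.
\item[(c)] At each point of $Z(s)\cap X_c$ there is a local section $\rho$ of
$\sS$ such that $\rho(\tilde a)$ is a unit.
\item[(d)] The sections $a$ and $s$ are proportional at only finitely many
points of $X_c\setminus Z(s)$.
\end{enumerate}

At $x\in N\cap X_c$, the image of $\sigma$ is the maximal ideal $\fm_x$. So
$a\mapsto(\sigma(\tilde a)/t)(x)$ is a well-defined linear form on $\sK_x$. It
is nonzero because $t\in\fm_x$. This proves (a). Since $t\notin\fm_x^2$, it also
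follows that $a(x)\neq0$. Away from $N$, the sheaf $\sK$ is a subbundle of rank
$n+1$ containing $s$, and $\dim X_c=n$. This gives (b) and (d).

For (c), consider the reduced scheme
$\Sigma=(Z_j(s)\setminus Z_{j+1}(s))\cap X_c$. By Step~2, its dimension is at
most $n-j$. The image $R$ of $\sS|_\Sigma\to W^\vee|_\Sigma$ is a subbundle of
rank $n+2-j$ that contains $\sigma$. The pairing $\sK|_\Sigma\to R^\vee$
therefore has rank $n+1-j$. By Lemma~\ref{lem:bertini}, the image of $a$ has no
zeros on $\Sigma$, which is (c).

Now let $W^+\subset W(X_c)$ be generated locally by $W$ and $\tilde a/t$. By (b)
there is a local basis $\tilde a,w_2,\dots,w_r$ of $W$, and then
$\tilde a/t,w_2,\dots,w_r$ is a basis of $W^+$. The form $\sigma$ extends to
$W^+$, and by (a) the extension is surjective along $X_c$. If $s$ has
coordinates $(s_1,\dots,s_r)$ in $W$, it has coordinates $(ts_1,s_2,\dots,s_r)$
in $W^+$. Near $Z(s)\cap X_c$, the relation $\rho(s)=0$ from (c) shows that
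$s_1\in(s_2,\dots,s_r)$. So the ideal $\sI_s$ does not change near the old zero
set. By (d), there are only finitely many new zeros.

\subsubsection*{Step 4: End of proof}

Carry out Step~3 along every fiber that meets $N$, and set $W^+=W$ if there is
none. We obtain a surjection $\sigma:W^+\to\sO(m)$ whose kernel $K$ contains
$s$. The pair $(K,s)$ satisfies \eqref{eq:adm}. Indeed, the new zeros are
isolated, and they occur only if $\rank K=n+1$, in which case $\sI_s$ has $n+1$
local generators.

Choose a section $f$ of $\sO(m)$ that does not vanish identically on any
irreducible component of any $Z_j(s)$, and set
\[
W'=K\oplus\sO(m),\qquad s'=(s,f).
\]
Then $Z(s')=Z(s)\cap Z(f)$, and $Z_j(s')\subseteq Z_{j-1}(s)\cap Z(f)$ for
$j\geq1$. So \eqref{eq:adm} holds, and the dimension of the zero set has
dropped. Over each end, $W/s$ is an extension of $\sO(m)$ by $K/s$, while
$W'/s'$ is an extension of $K/s$ by $\sO(m)$. These are concordant by
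Fact~\ref{fact:conc}. Thus $(W',s')$ is admissible. \qed

\section{Concordance classification of rank-two bundles on surfaces}
\label{sec:rank2}

Throughout this section, $X$ is a surface. We translate concordance of bundles
into a cobordism relation between the zero schemes of their sections,
Proposition~\ref{prop:crit}, and deduce the following.

\begin{thm}[Rank-two bundles on surfaces]\label{thm:rank2}
Two rank-two bundles $E$ and $F$ on $X$ are concordant in each of the following
cases.
\begin{enumerate}
\item The field $k$ is algebraically closed, and $E$ and $F$ have the same Chern
classes in $\Pic(X)$ and $CH^2(X)$.
\item The characteristic of $k$ is not two, and $E$ and $F$ are homotopic.
\end{enumerate}
\end{thm}

\subsection{Orientations and Str{\o}mme's degeneration}

Fix a line bundle $L$ on $X$. A \emph{symplectic bundle} is a vector bundle with
a nondegenerate alternating form with values in $L$. In rank two, such a form is
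an isomorphism $\det E\cong L$, and we speak of an \emph{oriented bundle}.
Concordances between symplectic bundles are always required to carry forms that
restrict to the given ones. Write $H(G)=G\oplus(G^\vee\otimes L)$ for the
hyperbolic bundle on $G$. If $A$ is a line bundle and $v:A\to W$ is a nowhere
vanishing map to a symplectic bundle, then $v^\perp/v$ is again symplectic. We
call it the \emph{reduction} along $v$.

Let $Y$ be a local complete intersection of codimension two in $X$ or in
$X\times\bA^1$. As in the theory of oriented cycles, \cite{BM}, an
\emph{orientation} of $Y$ is an isomorphism class of pairs consisting of a line
bundle $M$ on $Y$ and an isomorphism $\det N_Y\cong L\otimes M^2$. A map
$s:A\to E$ from a line bundle to an oriented bundle is a \emph{regular section}
if $Z(s)$ is empty or has codimension two. Its differential then gives
$\det N_{Z(s)}\cong L\otimes A^{-2}$, and so orients $Z(s)$.

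The last assertion of the next lemma is Str{\o}mme's degeneration,
\cite[Sect.~4]{Stromme} and \cite[Constr.~5.5]{AKW}, written in symplectic
terms.

\begin{lem}\label{lem:stromme}
Let $\tau:A\to E$ be a regular section of an oriented bundle on $X$, and let
$f:A\to P$ be a map of line bundles without zeros on $Z(\tau)$. Let $E'$ be the
reduction of $E\perp H(P)$ along $v=(\tau,f,0)$. Then the inclusion of $P$
induces a regular section $P\to E'$ with the same oriented zero scheme as
$\tau$. If $P=L\otimes A^{-1}$, then $E'\sim E$.
\end{lem}

\begin{proof}
The subbundle $P$ lies in $v^\perp$, and is independent of $v$ away from
$Z(\tau)$. Where $f$ is invertible, each local section $e$ of $E$ has a unique
lift $(e,0,*)$ to $v^\perp$, and this defines an isometry $E\cong E'$. Under it,
the section $P\to E'$ becomes $-\tau f^{-1}$. So the zero schemes agree, and the
determinants of the differentials differ by a square.

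If $P=L\otimes A^{-1}$, then $H(P)=P\oplus A$. Reduce along $(\tau,f,t)$ on
$X\times\bA^1$. At $t=0$ we get $E'$. At $t=1$ the third component is invertible
everywhere, and the lifts $(e,*,0)$ identify the reduction with $E$.
\end{proof}

\begin{fact}[\protect{Hartshorne--Serre correspondence, \cite{Arrondo}, \cite[Sect.~2.1]{AKW}}]\label{fact:serre}
Let $B$ be a line bundle on $X$ such that
\begin{equation}\label{eq:van}
H^1(X,B^2\otimes L^{-1})=H^2(X,B^2\otimes L^{-1})=0.
\end{equation}
Let $Y$ be a local complete intersection of codimension two in $X$ or in
$X\times\bA^1$. Then the sections $\xi$ of $\det N_Y\otimes B^2\otimes L^{-1}$
classify the extensions
\[
0\to B\to\sG(Y,\xi)\to\sI_Y\otimes L\otimes B^{-1}\to0.
\]
If $x,y$ are local equations of $Y$, then $\sG(Y,\xi)$ is locally the quotient
of $\sO^3$ by the vector $(x,y,\tilde\xi)$, where $\tilde\xi$ lifts $\xi$. Where
$\xi$ has no zeros, $\sG(Y,\xi)$ is an oriented bundle with a regular section
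that vanishes on $Y$ and induces the trivialization $\xi$. Every oriented bundle
with a regular section from $B$ arises in this way. \qed
\end{fact}

\subsection{Removing singularities along a fiber}

The next lemma lets us use extension classes with double zeros. Let
$c\in\bA^1$ be a closed point, and let $X_c\subset X\times\bA^1$ be its fiber.
In this subsection, $t$ denotes a polynomial that generates the ideal of $c$.
Say that a sheaf has \emph{type $j$} at a closed point of $X_c$ if its stalk has
generators $e_1,e_2,e_3$ and the single relation
\[
xe_1+ye_2+t^je_3=0,
\]
where $x,y,t$ is a regular system of parameters. Type $0$ means free of rank
two.

\begin{lem}[Removal of singularities]\label{lem:remove}
Let $\sG$ be a coherent sheaf on $X\times\bA^1$ that has type $2$ at the points
of a finite set $S\subset X_c$, and type $0$ at all other closed points of
$X_c$. Then there is a subsheaf $\sG''\subset\sG$ that equals $\sG$ away from
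$X_c$, is locally free along $X_c$, and has determinant $t^2\cdot\det\sG$.
\end{lem}

\begin{proof}
\emph{Step 1: Two local computations.} Suppose that a sheaf has type $j\geq1$ at
a point. Its restriction to $X_c$ is then $\fm\oplus\sO e_3$, where $\fm=(x,y)$
is generated by $e_1=y$ and $e_2=-x$. Every map $\fm\to\sO_{X_c}$ is a multiple
of the inclusion. Up to a unit, a surjection from the sheaf onto $\sO_{X_c}$
therefore sends $(e_1,e_2,e_3)$ to $(\lambda y,-\lambda x,1)$ for some
$\lambda$. Its kernel has the generators $e_1-\lambda ye_3$,
$e_2+\lambda xe_3$ and $te_3$, and has type $j-1$.

Next, consider a map $\sO^2\to\sO_{X_c}$ with image $\fm=(x,y)$. Its kernel is
isomorphic to the module of syzygies of $(x,y,t)$. By the Koszul complex, it has
type $1$.

\emph{Step 2: First modification.} The dual of $\sG_c=\sG|_{X_c}$ is a rank-two
bundle on the smooth surface $X_c$. Choose a general map
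$\varphi:\sG_c\to\sO_{X_c}(m)$, with $m\gg0$. It is surjective at $S$, and its
image is $\sI_{S'}(m)$ for a reduced finite set $S'$. Its kernel is invertible
away from $S$ and isomorphic to $\fm$ at the points of $S$. So the kernel is
$\sI_S\otimes A$, with $A=(\det\sG_c)(-m)$.

Let $\sG'$ be the kernel of $\sG\to\sI_{S'}(m)$. By Step~1, it has type $1$ at
$S\cup S'$ and type $0$ elsewhere on $X_c$. The filtration
$t\sG'\subset t\sG\subset\sG'$ gives an exact sequence
\begin{equation}\label{eq:flip}
0\to\sI_{S'}(m)\to\sG'_c\xrightarrow{\ \pi\ }\sI_S\otimes A\to0.
\end{equation}

\emph{Step 3: Second modification.} Sequence~\eqref{eq:flip} splits locally.
Away from $S$, the quotient is locally free. At $S$, the subsheaf is the free
summand generated by $te_3$. Taking double duals therefore gives an extension of
$A$ by $\sO_{X_c}(m)$. This extension splits, because
$A^{-1}(m)=(\det\sG_c)^{-1}(2m)$ has no first cohomology for $m\gg0$.

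Hence the inclusion $\sI_{S'}(m)\subset\sO_{X_c}(m)$ extends to a map
$\psi_0:\sG'_c\to\sO_{X_c}(m)$. Set $\psi=\psi_0+f\pi$, where $f$ is a general
section of the globally generated bundle $A^{-1}(m)$. Away from $S'$, the map
$\psi$ is surjective because it extends the inclusion. At $S'$ it is surjective
because $\pi$ maps onto $A$ there and $f$ is general.

Let $\sG''$ be the kernel of $\psi:\sG'\to\sO_{X_c}(m)$. By Step~1, it is
locally free at $S\cup S'$. At the other points of $X_c$ it is the kernel of a
surjection $\sO^2\to\sO_{X_c}$, and so is locally free as well. Each of the two
modifications multiplies the determinant by $t$.
\end{proof}

\subsection{Cobordisms of finite subschemes}

A \emph{simple point} of $X$ is a reduced closed point whose residue field is
separable over $k$. A \emph{double point} is a subscheme with ideal $(x,y^2)$,
where $x,y$ are regular parameters at a simple point.

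\begin{defn}[Configurations and their cobordisms]
A \emph{configuration} is a finite disjoint union of oriented simple points and
unoriented double points. An \emph{elementary cobordism} between configurations
$Z_0$ and $Z_1$ consists of a disjoint union $D$ of double points and an
oriented local complete intersection curve $Y\subset(X\setminus D)\times\bA^1$,
finite and generically \'etale over $\bA^1$. We require that $Z_i=Y_i\sqcup D$
for $i=0,1$, with matching orientations at the simple points. Write $\approx$
for the equivalence relation generated by elementary cobordisms.
\end{defn}

\begin{prop}[Concordances from cobordisms]\label{prop:cob}
Let $B$ satisfy \eqref{eq:van}. Let $B\to E_0$ and $B\to E_1$ be regular
sections of oriented bundles whose zero schemes are configurations $Z_0$ and
$Z_1$. If $Z_0\approx Z_1$, then $E_0\sim E_1$.
\end{prop}

\begin{proof}
By Fact~\ref{fact:serre}, every configuration is the zero scheme of such a
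section. So we may assume that there is an elementary cobordism $(D,Y)$ between
$Z_0$ and $Z_1$. Write $E_i=\sG(Z_i,\xi_i)$.

\emph{Step 1: Double points.} We claim that the concordance class of
$\sG(Z,\xi)$ does not depend on the trivialization $\xi$ at a double point. By
separability, the completed local ring of $X$ at that point is $k'[[x,y]]$, with
$k'$ the residue field. After trivializing $B$ and $L$, we may assume that the
ideal is $(x,y^2)$ and that $\xi$ is dual to $x\wedge y^2$.

Let $\lambda\in k'^\times$ and $\beta\in k'$. As $SL_2(k')$ is generated by
elementary matrices, there is a matrix in $SL_2(k'[t])$ that equals the identity
at $t=0$ and $\mathrm{diag}(\lambda^{-1},\lambda)$ at $t=1$. Apply it to $(x,y)$
to obtain $(x_t,y_t)$. The ideal $(x_t,y_t^2)$ defines a family of double points
over $\bA^1$ that starts and ends at the given one. The element
$(1+t\beta y_t)\,x_t\wedge y_t^2$ generates the determinant of its conormal
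bundle, and equals $\lambda(1+\beta\lambda y)\,x\wedge y^2$ at $t=1$. Every unit
of $k'[y]/(y^2)$ has the form $\lambda(1+\beta\lambda y)$. Keeping the rest of
$(Z,\xi)$ constant and applying Fact~\ref{fact:serre} proves the claim.

\emph{Step 2: The concordance.} The orientation of $Y$ gives an isomorphism
$\det N_Y\otimes B^2\otimes L^{-1}\cong M^2$ for a line bundle $M$ on $Y$. On
$Y_i$ we can write $\xi_i=\mu_i^2$ for a generator $\mu_i$ of $M|_{Y_i}$. At
simple points this holds because the orientations match, and at double points we
arrange it by Step~1.

The curve $Y$ is affine. Let $\mu$ be a general section of $M$ that extends
$\mu_0$ and $\mu_1$. Its zeros are reduced, and lie at points where $Y\to\bA^1$
is \'etale. At a zero over $c\in\bA^1$, the section $\mu$ is therefore a unit
times a uniformizer at $c$.

Define $\xi$ to be $\mu^2$ on $Y$, and a constant trivialization on
$D\times\bA^1$. The sheaf $\sG(Y\sqcup(D\times\bA^1),\xi)$ is locally free
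except at the zeros of $\mu$, where it has type $2$. None of these zeros lies
over $0$ or $1$. Applying Lemma~\ref{lem:remove} to the finitely many bad fibers
gives a vector bundle on $X\times\bA^1$. We orient it by dividing the form by
the square of a polynomial that is nonzero at $0$ and $1$. This does not change
the isometry classes of the fibers over $0$ and $1$. By Step~1, applied to $D$,
these fibers are concordant to $E_0$ and $E_1$.
\end{proof}

\subsection{A criterion for concordance}

In this subsection, $s:P\to E$ and $s':P\to F$ are regular sections of oriented
bundles, with the same source. We assume that their zero schemes $Z$ and $Z'$
consist of simple points. No condition is imposed on the line bundle $P$.

\begin{prop}[Criterion for concordance]\label{prop:crit}
The oriented bundles $E$ and $F$ are concordant if and only if
$Z\sqcup D\approx Z'\sqcup D$ for some disjoint union $D$ of double points that
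does not meet $Z\cup Z'$.
\end{prop}

The proof compares $s$ and $s'$ with sections of much higher degree.

\begin{construction}\label{cons}
Let $D_0$ be a disjoint union of double points that does not meet $Z\cup Z'$,
and let $\Gamma\subsetneq X$ be closed. Take $m\gg0$ and set $A=P(-2m)$. Choose
a general section $h$ of $L\otimes P^{-1}\otimes A^{-1}$ that vanishes on the
scheme $Z\cup Z'\cup D_0$. The curve $C=Z(h)$ is smooth and irreducible, and
meets $\Gamma$ in a finite set.

Since $H^1(X,\sO(2m))=0$, the Koszul sequences of $s$ and $s'$ provide sections
$\tau:A\to E$ and $\tau':A\to F$ with
\[
s\wedge\tau=s'\wedge\tau'=h.
\]
As $C$ is smooth, $\tau$ has no zeros on $Z$. On $C\setminus Z$ it is a multiple
of $s$, and $Z(\tau)\subset C$. Add to $\tau$ the product of $s$ and a general
section of $\sO(2m)$. Then $Z(\tau)$ consists of simple points and misses $D_0$.
Do the same for $\tau'$.
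\end{construction}

\begin{lem}\label{lem:pencil}
In Construction~\ref{cons}, there is a disjoint union $D_1$ of double points,
not meeting $Z\cup Z'\cup D_0\cup\Gamma$, such that
\[
Z(\tau)\approx Z\sqcup D_0\sqcup D_1\qquad\text{and}\qquad
Z(\tau')\approx Z'\sqcup D_0\sqcup D_1.
\]
\end{lem}

\begin{proof}
Let $g$ be a general section of $\sO(m)$ that vanishes on the support of $D_0$.
It cuts out simple points on $C$. Outside $D_0$, it has no zeros on
$Z\cup Z'\cup Z(\tau)\cup Z(\tau')\cup(C\cap\Gamma)$. So
$Z(h,g^2)=D_0\sqcup D_1$, with $D_1$ as required. By symmetry it suffices to
treat $\tau$.

The sections $s$ and $\tau$ generate a line subbundle of $E|_C$, and $g^2s$ and
$\tau$ have no common zero. Set $v=\tau-g^2s$, and let $Y\subset C\times\bA^1$
be the zero scheme of $g^2s+tv$. Its fibers are
\[
Y_0=Z\sqcup D_0\sqcup D_1\qquad\text{and}\qquad Y_1=Z(\tau).
\]
On the open subset of $C$ where $v\neq0$, write $s=\phi v$. Then $Y$ is the
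graph of the function $-g^2\phi$ on this subset. This function is not constant,
since $Y_0$ is finite and nonempty. So the proper map $Y\to\bA^1$ is finite. It
is generically \'etale because $Y_1$ is \'etale.

The equations $h$ and $t+g^2\phi$ give an isomorphism
\[
\det N_Y\cong\sO_X(C)|_Y=L\otimes P(-m)^{-2},
\]
which orients $Y$. To compare orientations, trivialize $L$, $P$ and $\sO(1)$
locally, and choose a basis $w,v$ of $E$ with $w\wedge v=1$. For a suitable lift
$\tilde\phi$ of $\phi$, we have
\[
s=hw+\tilde\phi v\qquad\text{and}\qquad\tau=g^2hw+(1+g^2\tilde\phi)v.
\]
Thus $s$ orients $Z$ by the equations $(h,\tilde\phi)$, while $Y$ orients it by
$(h,g^2\tilde\phi)$. Likewise, $\tau$ orients $Z(\tau)$ by
$(g^2h,1+g^2\tilde\phi)$, while $Y$ orients it by $(h,1+g^2\tilde\phi)$. In both
cases the difference is the square of the unit $g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
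Suppose that an oriented bundle $W$ on $X\times T$ joins $E$ to $F$. Apply
Construction~\ref{cons} with $D_0=\Gamma=\emptyset$ and with $m$ large relative
to $W$. Extend $\tau$ and $\tau'$ to a general section $A\to W$. By
Lemma~\ref{lem:bertini}, its zero scheme has simple fibers over the nodes. Over
each line of $T$ it is a smooth curve, \'etale outside a finite set, and hence
finite over that line. The section orients it. So $Z(\tau)\approx Z(\tau')$, and
Lemma~\ref{lem:pencil} gives $Z\sqcup D_1\approx Z'\sqcup D_1$.

Conversely, suppose that $Z\sqcup D_0\approx Z'\sqcup D_0$, and fix a sequence
of elementary cobordisms that shows this. Let $\Gamma\subsetneq X$ be a closed
set containing the images of all their curves and double points. Apply
Construction~\ref{cons} and Lemma~\ref{lem:pencil}. Since $D_1$ misses $\Gamma$,
it can be added to each of these cobordisms. Hence $Z(\tau)\approx Z(\tau')$.

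Set $B=L\otimes A^{-1}$. For $m\gg0$, the line bundle
$B\otimes A^{-1}=B^2\otimes L^{-1}=L\otimes P^{-2}(4m)$ is globally generated
and has no higher cohomology. By Lemma~\ref{lem:stromme}, the bundles $E$ and
$F$ are concordant to bundles that have regular sections from $B$ with oriented
zero schemes $Z(\tau)$ and $Z(\tau')$. Proposition~\ref{prop:cob} now gives
$E\sim F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank2}, Part (1)}

Choose orientations of $E$ and $F$ with values in $L=\det E$. On a smooth
surface, the rank and the Chern classes determine the class in $K_0$,
\cite[Ex.~15.3.6]{Fulton}. By Corollary~\ref{cor:stable}, there is a rank-three
bundle $W$ on some $X\times T$ that joins $E\oplus\sO$ to $F\oplus\sO$.

Let $P=\sO(-2l)$ with $l\gg0$, and choose sections $s:P\to E$ and $s':P\to F$
whose zero schemes $Z$ and $Z'$ consist of simple points. Extend $(s,0)$ and
$(s',0)$ to a general section $u_1:P\to W$. Away from the ends it has finitely
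many zeros. These are reduced and do not lie over nodes.

Apply Construction~\ref{cons} with $D_0=\Gamma=\emptyset$ and $m\gg0$. Choose a
general section $g$ of $\sO(l+m)$, so that $D=Z(h,g^2)$ consists of double
points and misses $Z\cup Z'$. Extend $(\tau,g^2)$ and $(\tau',g^2)$ to a general
section $u_2:A\to W$. It has no zero in common with $u_1$. The fibers of
$Y=Z(u_1\wedge u_2)$ over the ends have the ideals $(h)+g^2\sI_Z$ and
$(h)+g^2\sI_{Z'}$. They are therefore $Z\sqcup D$ and $Z'\sqcup D$.

We check that $Y$ is a smooth curve over each line of $T$. Locally, it is the
zero scheme of a section of one of the rank-two bundles $W/u_1$ and $W/u_2$.
Away from the ends and from $Z(u_1)$, Lemma~\ref{lem:bertini} applies to $u_2$.
It also shows that the fibers over nodes are simple, and that $Y\to T$ is
\'etale outside a finite set. At a zero of $u_1$ away from the ends, $Y$ is
defined by two out of three regular parameters. At $Z$ and $Z'$, the fiber of
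$Y$ is a simple point. At a point of $D$, the differential of the two equations
has rank one along $X$, and the derivative in the direction of $T$ is general.
So $Y$ is smooth in all cases.

Over each line of $T$, the curve $Y$ is thus smooth, finite and generically
\'etale. The Picard group of a smooth affine curve over an algebraically closed
field is a quotient of the group of points of a Jacobian, and so is divisible.
Hence each of these curves can be oriented. A simple point has only one
orientation, since every element of $k$ is a square. We conclude that
$Z\sqcup D\approx Z'\sqcup D$, and Proposition~\ref{prop:crit} gives $E\sim F$.
\qed

\subsection{Proof of Theorem~\ref{thm:rank2}, Part (2)}

\subsubsection*{Step 1: A stable concordance}

By Fact~\ref{fact:J}, there is an isomorphism $p^*E\cong p^*F$. Its determinant
descends to $X$, since $p$ induces isomorphisms on Picard groups and on units.
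So we can orient $E$ and $F$ in such a way that $p^*E$ and $p^*F$ are isometric.

Let $GW^-(X,L)$ be the Grothendieck group of symplectic bundles, modulo the
relations $[V]=[H(G)]$ for Lagrangian subbundles $G\subset V$. In characteristic
different from two, Grothendieck--Witt theory of smooth varieties is homotopy
invariant and has Mayer--Vietoris sequences, \cite[Sect.~9]{Schlichting}. Hence
$p^*:GW^-(X,L)\to GW^-(J,L)$ is bijective, and $[E]=[F]$ in $GW^-(X,L)$.

If $G\subset V$ is Lagrangian, then $V\sim H(G)$. A concordance is given by the
subsheaf $G[t]+tV[t]$ of $V[t]$, with the form divided by $t$. Consequently,
$E\perp V\sim F\perp V$ for some symplectic bundle $V$. Adding $V$ with the
opposite form, we may replace $V$ by $H(V)$. As in the proof of
Theorem~\ref{thm:cancel}, there is a bundle $V'$ with $V\oplus V'\sim P^{\oplus N}$
for a line bundle $P$. Therefore
\begin{equation}\label{eq:stab}
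E\perp H(P)^{\perp N}\sim F\perp H(P)^{\perp N}.
\end{equation}

\subsubsection*{Step 2: Cancellation}

We show by induction on $N$ that \eqref{eq:stab} implies $E\sim F$, for all
oriented bundles $E$ and $F$. Let $N\geq1$, and let $W$ be a symplectic bundle
on $X\times T$ that realizes \eqref{eq:stab}. Take $A=\sO(-m)$ with $m\gg0$.
Choose sections $\tau:A\to E$ and $\tau':A\to F$ with simple zeros, and a map
$f:A\to P$ that vanishes at none of these zeros. Extend $(\tau,f,0,\dots,0)$ and
$(\tau',f,0,\dots,0)$ to a general section $A\to W$. It has no zeros, because
$\rank W\geq4$.

The reduction along this section joins $E'\perp H(P)^{\perp(N-1)}$ to
$F'\perp H(P)^{\perp(N-1)}$, where $E'$ and $F'$ are as in
Lemma~\ref{lem:stromme}. By induction, $E'\sim F'$. Applying
Proposition~\ref{prop:crit} to the sections $P\to E'$ and $P\to F'$ gives
$Z(\tau)\sqcup D\approx Z(\tau')\sqcup D$ for some $D$. Applying it in the other
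direction to $\tau$ and $\tau'$ gives $E\sim F$. \qed

\section{Classification of projective bundles over projective space}
\label{sec:proj}

We now deduce Theorem~\ref{thm:A}. As in \cite[Sect.~4]{AKW}, homotopy types are
distinguished by the Chow ring. Cobordism classes are distinguished by the Chow
ring together with the canonical class.

\subsection*{Proof of Theorem~\ref{thm:A}}

\subsubsection*{Step 1: The conditions are sufficient}

On $\bP^n$, the rank and the Chern classes determine the class in $K_0$. If
$c(F)=c(E(d))$, then $F\sim E(d)$ by Theorem~\ref{thm:B}. By
Fact~\ref{fact:conc}, the variety $\bP(F)$ is $h$-cobordant to
$\bP(E(d))=\bP(E)$.

The varieties $\bP(E)$ and $\bP(E^\vee)$ are always weakly equivalent, by a
relative form of Jouanolou's construction. The complement of the incidence
divisor in $\bP(E)\times_{\bP^n}\bP(E^\vee)$ is a Zariski locally trivial bundle
of affine spaces over each factor. This proves sufficiency in both parts.

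\subsubsection*{Step 2: The invariants}

Let $x$ be the hyperplane class of $\bP^n$, and $y=c_1(\sO_{\bP(E)}(1))$. View
Chern classes as integers, with $c_i=0$ for $i>n$. Then
\[
CH^*(\bP(E))=\bZ[x,y]/(x^{n+1},f_E),\qquad f_E=\sum_i(-1)^ic_i(E)x^iy^{r-i},
\]
and the canonical class is $K=-ry+(c_1(E)-n-1)x$. Use $x'$, $y'$ and $K'$ for
$\bP(F)$. A weak equivalence gives an isomorphism of graded rings
$\Phi:CH^*(\bP(E))\to CH^*(\bP(F))$. If the varieties are $h$-cobordant, we can
choose $\Phi$ with $\Phi(K)=K'$. Indeed, by adjunction, the canonical class of
the total space of an $h$-cobordism restricts to that of $X_0$ and of $X_1$.

\subsubsection*{Step 3: Rank two}

If $r=n=2$, then $f_E$ generates the kernel of $\Sym^2CH^1\to CH^2$. So $\Phi$
preserves its discriminant $c_1^2-4c_2$, which determines $(c_1,c_2)$ up to
twist. If $r=2$ and $n=1$, then $c_1$ is even exactly when the square of every
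divisor class is divisible by two. This proves necessity for $r=2$.

\subsubsection*{Step 4: Higher rank}

Let $r\geq3$, and write $\Phi(x)=ax'+by'$ with $a$ and $b$ coprime. Suppose
first that $b\neq0$. The relation $\Phi(x)^{n+1}=0$ forces $r=n+1$ and
\[
(ax'+by')^r-a^rx'^r=b^rf_F.
\]
Comparing coefficients of $x'^{r-1}y'$ shows that $b^{r-1}$ divides $r$, so
$b=\pm1$. Then $f_F\equiv(y'\pm ax')^r$ modulo $x'^r$, which means that a twist
of $F$ has trivial Chern classes. The same argument for $\Phi^{-1}$ applies to
$E$. So $c(F)=c(E(d))$ for some $d$.

Otherwise $\Phi(x)=\varepsilon x'$, and after twisting $F$ we have
$\Phi(y)=\delta y'$, with $\varepsilon,\delta\in\{\pm1\}$. The relation
$\Phi(f_E)=0$ gives $c_i(F)=(\varepsilon\delta)^ic_i(E)$ for all $i$. So $c(F)$
equals $c(E)$ or $c(E^\vee)$, which proves Part~(2). If also $\Phi(K)=K'$, the
coefficient of $y'$ gives $\delta=1$. The coefficient of $x'$ then gives
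$\varepsilon(c_1(E)-n-1)=\varepsilon c_1(E)-n-1$, so $\varepsilon=1$. This
proves Part~(1). \qed

\begin{rem}[Bundles over the line]
For $n=1$, the degree modulo $r$ is stated to be an invariant of the
$\bA^1$-homotopy type in \cite[Prop.~3.2.10]{AM} and \cite[Thm.~1.2]{HY}.
Step~1 shows that this holds only up to sign. The degree modulo $r$ does
classify projective bundles over $\bP^1$ up to $h$-cobordism.
\end{rem}

\section{An example over a non-closed field}\label{sec:ex}

This section proves Theorem~\ref{thm:C}. The weak equivalence comes from a
self-equivalence of $\bP^2$ whose quadratic degree is a unit other than a
one-dimensional form. The obstruction to cobordism is an analogue of the linking
form of a lens space.

Let $k=\bC((a))((b))((c))$ and $G=k^\times/k^{\times2}\cong(\bZ/2)^3$. By
Springer's theorem, the Witt ring $W(k)$ is the group ring $\bF_2[G]$. It is
local with nilpotent maximal ideal, and every unit has square one. In
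particular, every element of rank one in $GW(k)$ is a unit. In $GW(k)$, set
\[
\alpha=\langle1,a\rangle,\qquad u=\langle b,c,bc\rangle-\langle1,-1\rangle,
\qquad q=\alpha\langle1,1,1\rangle,\qquad q'=\alpha\langle b,c,bc\rangle.
\]
Comparing ranks and Witt classes gives $q'=uq$. The annihilator of $\alpha$ in
$W(k)$ is $\alpha W(k)$.

We use the following results. Bundles are oriented with respect to $L=\sO(1)$,
and $p:J\to\bP^2$ is a Jouanolou device.

\begin{fact}[\protect{Euler classes, \cite[Thm.~4.1]{FaselLect}, \cite[Sect.~6]{AF14}, \cite{AF16}}]\label{fact:euler}
The degree map identifies
$\widetilde{CH}{}^2(J,\sO(1))=\widetilde{CH}{}^2(\bP^2,\sO(1))$ with $GW(k)$.
Every element is the Euler class of an oriented bundle on $J$, and oriented
bundles on $J$ with the same Euler class are isomorphic. \qed
\end{fact}

For a line bundle $M$ on a smooth variety $V$, write $H^i_W(V,M)$ for the
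cohomology of the twisted Witt sheaf $\mathbf W(M)$. These $W(k)$-modules depend
only on $M$ modulo squares. They are cohomology groups of the Thom space of $M$,
and morphisms that are weak equivalences induce isomorphisms on them. We refer
to \cite{FaselLect} for products, localization and push-forwards.

\begin{fact}[\protect{Witt cohomology of projective bundles, \cite{Fasel13}}]\label{fact:witt}
The only nonzero groups of $\bP^2$ are $H^0_W(\bP^2,\sO)$ and
$H^2_W(\bP^2,\sO(1))$. Both are free of rank one, the latter on the class $x_0$
of a rational point. If $E$ has rank two and $M$ has odd degree on the fibers of
$\bP(E)$, then $H^*_W(\bP(E),M)=0$. \qed
\end{fact}

\subsection*{Proof of Theorem~\ref{thm:C}}

\subsubsection*{Step 1: The bundles}

Apply Fact~\ref{fact:serre} with $B=\sO$ to six rational points of $\bP^2$. The
resulting bundle has $c_1=1$ and $c_2=6$. Its Euler class is the sum of six
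one-dimensional forms, which we can prescribe by the choice of $\xi$. We obtain
bundles $E$ and $E'$ with Euler classes $q$ and $q'$.

\subsubsection*{Step 2: The weak equivalence}

The bundle $T_{\bP^2}(-1)$ has a section with one simple zero. Orient it so that
its Euler class is $1$. Let $Q$ be an oriented bundle on $J$ with Euler class
$u$. Since $u$ has rank one, $Q\oplus\sO(-1)$ has trivial Chern classes and is
stably trivial. It is then trivial, because $J$ has the homotopy type of a
surface and rank three lies in the stable range, \cite[Sect.~6]{AF14}. A
trivialization defines a morphism $\varphi:J\to\bP^2$ with
\[
\varphi^*\sO(1)\cong p^*\sO(1)\qquad\text{and}\qquad
\varphi^*T_{\bP^2}(-1)\cong Q.
\]
Choose the first isomorphism to be the determinant of the second. Then
$\varphi^*=u\cdot p^*$ on $\widetilde{CH}{}^2(\bP^2,\sO(1))$, by
$GW(k)$-linearity. Fact~\ref{fact:euler} gives $\varphi^*E\cong p^*E'$.

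We claim that $\varphi$ is a weak equivalence. Let $\tilde J$ be the
$\bG_m$-torsor of $\sO(-1)$ on $J$. The maps $p$ and $\varphi$ lift to
equivariant maps $\tilde p,\tilde\varphi:\tilde J\to\bA^3\setminus0$, and
$\tilde p$ is a weak equivalence. The self-map $\tilde\varphi\tilde p^{-1}$ of
$\bA^3\setminus0$ is classified by its degree in $GW(k)$,
\cite[Cor.~6.43]{Morel}. The rank of this degree is given by the action on the
motivic cohomology group $H^{5,3}(\bA^3\setminus0,\bZ)$. The Gysin sequence
identifies that group with $CH^2(\bP^2)$, on which $\varphi^*=p^*$. So the
degree has rank one and is a unit. Hence $\tilde\varphi$ is a weak equivalence,
and so is the map $\varphi$ that it induces on homotopy quotients by $\bG_m$.

Projective bundles give $\bA^1$-fiber sequences,
\cite[Prop.~5.1 and Thm.~5.3]{Wendt}. So both arrows in
\[
\bP(E)\longleftarrow\bP(\varphi^*E)\cong\bP(p^*E')\longrightarrow\bP(E')
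\]
are weak equivalences.

\subsubsection*{Step 3: Witt cohomology}

Let $F$ be $E$ or $E'$. Its Euler class in Witt cohomology is $v\alpha x_0$,
where $x_0$ has degree one, $v=1$ for $E$, and $v=u$ for $E'$. Set $V=\bP(F)$,
which is also the variety of lines in $F$. Let $F^\circ$ be the complement of
the zero section in the total space of $F$. It is a $\bG_m$-torsor over $V$. Let
$M$ be a line bundle on $\bP^2$. By Fact~\ref{fact:witt} and the localization
sequence of the tautological line bundle, the pull-back
$H^*_W(V,M)\to H^*_W(F^\circ,M)$ is bijective. The localization sequence for the
zero section of $F$ therefore reads
\[
\cdots\to H^{i-2}_W(\bP^2,M(1))\xrightarrow{v\alpha x_0}H^i_W(\bP^2,M)\to
H^i_W(V,M)\xrightarrow{\partial}H^{i-1}_W(\bP^2,M(1))\to\cdots
\]
Together with Fact~\ref{fact:witt}, this shows the following.
\begin{enumerate}
\item[(a)] There is exactly one class $M\in\Pic(V)/2$ with $H^2_W(V,M)\neq0$,
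and this group is isomorphic to $W(k)/\alpha$.
\item[(b)] The module $H^3_W(V,\sO)$ is free of rank one, and $H^4_W(V,\sO)=0$.
\end{enumerate}
In (a), $M$ is the pull-back of $\sO(1)$ and $x_0$ gives a generator. In (b),
the map $\partial$ is an isomorphism onto $W(k)x_0$.

As $c_1(F)$ is odd, $\omega_V$ is a square. So there is a push-forward
$\deg:H^3_W(V,\sO)\to W(k)$, well defined up to a factor in $G$. It agrees with
$\partial$ up to a factor in $G$, because both maps send the class of a rational
point to a one-dimensional form. To see this for $\partial$, choose linear
coordinates $z_1,z_2$ on a fiber of $F$ in which the point is $z_2=0$. Its local
equation in the fiber of $V$ is $z_2/z_1$. With respect to the equation $z_2$,
its pull-back to $F^\circ$ is the punctured $z_1$-axis with the form
$\langle z_1\rangle$, and the residue at the origin is $\langle1\rangle$.

\subsubsection*{Step 4: A linking number}

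Let $V$ be any smooth variety that satisfies (a) and (b). We compute with
Godement cochains and their cup product. No signs occur, since $2=0$ in $W(k)$.
Let $x$ be a cocycle that represents a generator of $H^2_W(V,M)$. Choose
cochains $y$ and $z$ with $dy=\alpha x$ and $dz=x\cup x$, and set
\[
\lambda(V)=[\,y\cup x+\alpha z\,]\in H^3_W(V,\sO)/\alpha.
\]
This class does not depend on the choices. Changing $z$ adds a multiple of
$\alpha$. Changing $y$ adds a class that is killed by $\alpha$, and such a class
is a multiple of $\alpha$ by (b). If $x$ is replaced by $x+dw$, replace $y$ by
$y+\alpha w$ and $z$ by $z+w\cup x+x\cup w+w\cup dw$. The cocycle then changes
by $d(y\cup w)$. Finally, multiplying $x$ by a unit multiplies the class by the
square of that unit, which is one. It follows that $\lambda$ is preserved under
pull-back along morphisms that are weak equivalences.

Let $\sX\to\bA^1$ be an $h$-cobordism such that $X_0$ is a threefold that
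satisfies (a) and (b), and $\omega_{X_0}$ is a square. Then $\sX$ and $X_1$
satisfy (a) and (b), and their canonical bundles are squares. The push-forward
\[
H^3_W(\sX,\sO)\cong H^3_W(\sX,\omega_\sX)\to H^0_W(\bA^1,\sO)=W(k)
\]
commutes with restriction to the smooth fibers over $0$ and $1$, by the base
change formula \cite[Thm.~2.12]{AF16}. Applying this to $\lambda(\sX)$ gives
$\deg\lambda(X_0)=\deg\lambda(X_1)$ in $W(k)/\alpha$, up to a factor in $G$. So
the $G$-orbit of $\deg\lambda$ is constant on the $h$-cobordism class of
$\bP(E)$.

\subsubsection*{Step 5: End of proof}

Return to $V=\bP(F)$. By Step~3, we may compute $\lambda(V)$ on $F^\circ$. Pull
back from $\bP^2$ to the total space of $F$ a cocycle $x$ that represents $x_0$,
and a cochain $z$ with $dz=x\cup x$. Let $\theta$ be a cocycle, supported on the
zero section, that represents the Thom class. After forgetting supports,
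$\theta$ represents the Euler class $v\alpha x_0$. Since $v^2=1$, there is a
cochain $y$ on the total space with $dy=\alpha x+v\theta$.

On $F^\circ$ we have $dy=\alpha x$, so $y\cup x+\alpha z$ represents
$\lambda(V)$ there. On the whole total space, the differential of this cochain
is $v\,\theta\cup x$. By the definition of the boundary map and the Thom
isomorphism, $\partial\lambda(V)=vx_0$ modulo $\alpha$.

Up to factors in $G$, we have found $\deg\lambda(\bP(E))=1$ and
$\deg\lambda(\bP(E'))=\langle b\rangle+\langle c\rangle+\langle bc\rangle$. The
ring $W(k)/\alpha$ is the group ring of $G/\langle a\rangle$, and in it the
second element is a sum of three distinct group elements. It is therefore not in
the $G$-orbit of $1$. So $\bP(E)$ and $\bP(E')$ are not $h$-cobordant. \qed

\subsection*{Concluding remarks}

Our methods leave the following cases open.

\begin{question}
Are homotopic bundles of rank $n$ on a smooth projective variety of dimension
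$n\geq3$ concordant? Does Theorem~\ref{thm:B}(1) hold over finite fields, and
does Theorem~\ref{thm:B}(3) hold over every field?
\end{question}

\end{document}
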